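\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}

\title{Oriented and unoriented percolation on causal triangulations\\ with a general offspring law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bond percolation on the causal triangulation of a supercritical Galton--Watson tree, either oriented, or unoriented with the horizontal edges included. For every offspring law we determine the number of infinite clusters at every value of the parameter. In particular there is none at $p_c$, and the unoriented model satisfies $p_c<p_u\le 1/2$, with uniqueness at $p_u$. When the offspring variance is finite we prove, for almost every map and also on average, that the percolation probability is asymptotically linear at $p_c$, that the volume of the critical cluster has a tail equivalent to a multiple of $n^{-1/2}$, and that large critical clusters rescale to the Brownian continuum random tree. The variance assumption cannot be removed. These results extend those of Corlin Marchand on the annealed oriented model with geometric offspring, and answer several of his questions.
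\end{abstract}

\section{Introduction and main results}

Take a rooted plane tree and close each of its levels into a cycle with \emph{horizontal} edges. Then join each vertex $x$ other than the root to the first vertex of the next level whose parent lies strictly to the right of $x$, or to the first vertex of that level if there is no such vertex. This edge is the \emph{diagonal} of $x$. The resulting map is the \emph{causal triangulation} of the tree.

We apply this to a Galton--Watson tree $T$ with offspring law $\mu$ of mean $m\in(1,\infty]$, conditioned to survive, and call the map $\fT$. Each edge is open with probability $p$, independently of the others. In the \textbf{oriented model} the horizontal edges are discarded and the others are directed away from the root. In the \textbf{unoriented model} every edge may be used in both directions. The cluster of a vertex is the set of vertices that open paths from it can reach, and $\cC$ is the cluster of the root.

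\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\textbf{Unless one model is named, every statement and proof applies to both. Constants may depend on $\mu$ and on the model.}}}
\medskip

Causal triangulations were introduced by Ambj\o rn and Loll \cite{AL}. For their geometry see \cite{CHN} in the critical case and \cite{Bud} in the supercritical case, and see \cite{CYZ} for percolation in the critical case. The work closest to ours is that of Corlin Marchand \cite{CM}, on the oriented model with $\mu$ geometric. By a peeling argument he computes $p_c$ and shows that there is no percolation at $p_c$ and infinitely many infinite clusters above it. Averaging over the map, he also proves that the percolation probability is of order $p-p_c$, that the critical volume tail lies between multiples of $n^{-1/2}$ and $n^{-1/2}\log n$, and that large critical clusters converge to the continuum random tree. He conjectures that the logarithm is superfluous, that finite variance is enough, and that with horizontal edges the same picture holds together with $p_c<p_u<1$. He also asks whether quenched exponents exist. We settle all these points.

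\paragraph{Results.} Write $\PP^T_p$ for the \emph{quenched} law of percolation given the map, and $\Theta_T(p)=\PP^T_p(|\cC|=\infty)$. Averaging over the map gives the \emph{annealed} law $\PP_p$ and the function $\Theta$. Set $p_c=\inf\{p:\Theta(p)>0\}$. Our first result needs no assumption on $\mu$.

\begin{theorem}\label{thm:phase}
We have $p_c\le 1/m$, and for $p\le p_c$ there is almost surely no infinite cluster. Moreover:
\begin{enumerate}[(i)]
\item In the oriented model, for $p_c<p<1$, there is almost surely an infinite family of infinite clusters such that no cluster meets two of them.
\item In the unoriented model there is a constant $p_u\in(p_c,1/2]$ such that the number of infinite clusters is almost surely infinite for $p_c<p<p_u$, and equal to one for $p\ge p_u$.
\item If $m<\infty$, both critical points are positive and the unoriented one is strictly smaller.
\end{enumerate}
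\end{theorem}

The oriented statement is accompanied in \cite{CM} by a stronger one, in which the clusters stay distinct once orientations are forgotten. That version cannot hold for $p>2/3$. Indeed, without horizontal edges the faces have degree four, so closed dual paths are then finite and the infinite undirected cluster is unique. This explains the form of (i).

Non-uniqueness is known for nonamenable planar transitive graphs \cite{BS}, for nonunimodular quasi-transitive graphs \cite{Hut} and for hyperbolic half-planar triangulations \cite{Ray}. A recent preprint \cite{OAI} treats all nonamenable quasi-transitive graphs. These results do not cover $\fT$, which in general has neither symmetries nor a domain Markov property.

Our second result gives exact asymptotics at the critical point.

\begin{theorem}\label{thm:exp}
Assume that $\mu$ has finite variance. There are constants $A,a,a'>0$ and an almost surely positive function $W$ of the map, with mean one, such that:
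\begin{enumerate}[(i)]
\item $\sqrt n\,\PP^T_{p_c}(|\cC|\ge n)\to AW$ as $n\to\infty$, almost surely and in $L^1$;
\item $\Theta_T(p)/(p-p_c)\to aW$ as $p\downarrow p_c$, almost surely and in $L^1$;
\item $\EE_p|\cC|\sim a'/(p_c-p)$ as $p\uparrow p_c$.
\end{enumerate}
In particular $\PP_{p_c}(|\cC|\ge n)\sim An^{-1/2}$ and $\Theta(p)\sim a(p-p_c)$. If instead $\mu$ has finite mean and infinite variance, then $\PP_{p_c}(|\cC|\ge n)=o(n^{-1/2})$.
\end{theorem}

For the last result, equip $\cC$ with the graph distance of its open edges, orientations being ignored. Let $\cT_{\ge1}$ be the real tree coded by a Brownian excursion conditioned to last at least $1$.

\begin{theorem}\label{thm:crt}
Assume that $\mu$ has finite variance. There is a constant $\kappa>0$ such that, for almost every map, under $\PP^T_{p_c}$,
\[
\big(n^{-1/2}\cdot\cC\ \big|\ |\cC|\ge n\big)\xrightarrow[n\to\infty]{}\kappa\cdot\cT_{\ge1}
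\]
in distribution for the Gromov--Hausdorff distance. The same holds under $\PP_{p_c}$.
\end{theorem}

For percolation on the tree $T$ alone, quenched results of this kind are proved in \cite{MPR,AV,ALi}. An annealed scaling limit on hyperbolic half-planar triangulations is proved in \cite{AC}, by viewing the cluster as a tree of small blocks.

\paragraph{Techniques.} Since $\mu$ is not memoryless, we do not peel. We look instead for subtrees that open paths cannot cross. They generalise the wide trees of \cite{CM}, which go back to \cite{Bud}. In the unoriented model they come from infinite dual paths, and the first difficulty is to show that such paths exist slightly above $p_c$. There we compare connection probabilities with the growth of the tree, an idea that plays a central role in \cite{Hut}.

These subtrees cut the map into cells that form a multitype branching process. Branching descriptions of percolation on tree-like graphs appear in \cite{Spa,MS}, where the cuts come from the graph itself. Here they depend on the configuration. A local modification, in the spirit of the pattern theorem of \cite{Kes}, then shows that the critical cluster is a Galton--Watson tree of blocks of finite variance. For the quenched statements we compare two independent clusters in the same map, as is done on trees in \cite{AV,ALi}.

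\paragraph{Organisation of the paper.} Section~\ref{sec:walls} proves Theorem~\ref{thm:phase} apart from item (iii). Section~\ref{sec:cells} builds the blocks and proves that item. Theorems~\ref{thm:exp} and~\ref{thm:crt} are proved in Section~\ref{sec:crit}, and Section~\ref{sec:open} lists some questions.

\section{The phase diagram}\label{sec:walls}

From now on $T$ is \emph{not} conditioned to survive. This is harmless because survival has positive probability. Recall that on survival the size of level $n$ tends to infinity. Fix $d\ge2$ with $\mu(d)>0$, and fix $k_0$ with $m_0:=\sum_{k\le k_0}k\mu(k)>1$.

\subsection{Definition of the forest models}

Every vertex carries three independent uniform labels: one for the edge to its parent, one for the horizontal edge to its right neighbour, and one for its diagonal. An edge is \emph{$p$-open} if its label is less than $p$. We write $h(x)$ for the level of $x$ and $T_x$ for its labelled tree of descendants. The parent and horizontal labels of $x$ are not part of $T_x$.

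A \emph{forest} $F$ of width $|F|=w$ is a sequence of $w$ labelled trees rooted on level $0$. Under $\PP_w$ they are independent copies of $T$. The graph $G(F)$ consists of the tree edges, the diagonals and the horizontal edges of the positive levels, without wrapping around. An edge with no target in $F$ is \emph{dangling}. It goes to an extra vertex $\partial$, at which paths must stop. If we wrap around instead, we say that $F$ is \emph{cyclic} rather than \emph{linear}. Thus $\fT$ is the graph of the cyclic forest $T$ with the diagonal of the root removed.

Let $L(F)$ be the set of leftmost vertices of the positive levels. The following facts are immediate. If $F_0$ is an infinite forest made of consecutive trees of a linear forest, then the edges between $F_0$ and the trees on its left end in $L(F_0)$, the edges between $F_0$ and the trees on its right are the dangling edges of $F_0$, and no edge passes over $F_0$.

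Let $H$ be the forest of independent copies of $T$ indexed by $\mathbb Z$. In the unoriented model $G(H)$ triangulates a half-plane, whose boundary we call the \emph{base}. A \emph{dual path} is a sequence of distinct triangles, each sharing a closed edge with the next. It is \emph{in} a subforest $F$ if the edges it crosses have both endpoints in $F$. It starts \emph{from the base} of $F$ if its first triangle rests on the segment between two roots of $F$.

Let $\cP$ be the set of $p$ such that, for some $w$, the graph $G(F)$ has an infinite self-avoiding open path with positive $\PP_w$-probability. In the unoriented model, let $\cD$ be the set of $p$ such that, for some $w$, there is an infinite dual path in $F$ with positive probability. In the oriented model put $\cD=[0,1)$.

\subsection{Basic properties}

Let $X_n$ count the vertices of level $n$ reached from the roots by open paths that stay in levels at most $n$. Let $X_n^*$ count the closed horizontal edges of level $n$ of $F$ that are reached from the base by dual paths in $F$ staying below level $n$.

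\begin{lemma}\label{lem:crit}
For $p\in(0,1)$ the following are equivalent: (a) $p\in\cP$; (b) $\sup_n\EE_wX_n=\infty$ for some $w$; (c) $\EE_1X_n>1$ for some $n$. In the unoriented model the same holds for $\cD$, with $X_n^*$ in (b) and with $\EE_2X^*_n>2$ in (c). The sets $\cP$ and $\cD$ are open in $[0,1]$, and $0\in\cD$.
\end{lemma}

\begin{proof}
We treat $\cD$. Assume (a). After its last crossing of a given level, an infinite dual path starts from the base of the forest above that level. So for some $w$, with positive probability $X_n^*\ge1$ for all $n$. Given the first $n$ levels, $X^*_{n+1}=0$ with probability at least $p^{2X_n^*}$: it suffices to open the two other sides of the triangle above each counted edge. By L\'evy's zero--one law $X_n^*$ either vanishes eventually or tends to infinity, and Fatou's lemma gives (b).

Assume (b) and take $j$ with $d^j\ge w$. With positive probability the first $j$ levels of two trees are $d$-ary and entirely closed. Hence $\EE_2X^*_{n+j}\ge c\,\EE_wX_n^*$, which gives (c).

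Assume (c). At least half of the counted edges can be chosen with disjoint endpoints, and the pairs of trees above them are independent copies of the initial pair. Iterating gives a supercritical branching process, hence (a).

For $\cP$ the argument is the same with vertices in place of horizontal edges. The bound $p^{2X^*_n}$ becomes $c^{X_n}$, by closing all upward edges of the counted vertices. The expectations in (c) are lower semicontinuous in $p$ by Fatou's lemma, so (c) is an open condition. It holds for $\cP$ at $p=1$. It holds for $\cD$ at $p=0$, because $X_n^*+1$ is then the size of level $n$ whenever both trees survive.
\end{proof}

The proof shows that for $p\in\cP$ the root of $G(T)$ has an infinite cluster with positive probability. In particular $\Theta>0$ on $\cP$. The next statement is the heart of the unoriented case. We prove it in Section~\ref{sec:spine}.

\begin{proposition}\label{prop:union}
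In the unoriented model, every $p\in(0,1)$ belongs to $\cP\cup\cD$.
\end{proposition}

Call a tree $t$ \emph{sealed} at parameter $p$ if it is infinite, at most one open edge leaves its root, and $G(t)$ has no open path from the root to $L(t)\cup\{\partial\}$, nor from $L(t)$ to $\partial$.

\begin{lemma}\label{lem:block}
Let $t$ be a sealed tree of a linear forest $F$. An open path of $G(F)$ that starts in $L(F)$, or at a root weakly left of $t$, uses no dangling edge of $t$. An open path that starts at a root weakly right of $t$ does not visit $L(t)$.
\end{lemma}

\begin{proof}
Stop the path the first time it fails. In the first case its last portion inside $t$ starts at the root of $t$ or in $L(t)$. In the second case that portion starts at the root, or with a dangling edge used backwards. Each possibility contradicts the definition.
\end{proof}

\begin{lemma}\label{lem:sealed}
If $p\in\cD$, then $T$ is sealed with positive probability.
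\end{lemma}

\begin{proof}
Call \emph{wall} an infinite forest with no open path from $L(F)$ to $\partial$. Suppose that walls of width $w$ have positive probability and take $d^j>w$. A tree is sealed if its first $j$ levels are $d$-ary and entirely closed and the last $w$ vertices of level $j$ carry a wall. So it suffices to find walls.

In the unoriented model, an infinite dual path from the base of $F$ separates the trees of $H$ left of $F$ from those right of $F$. It crosses no edge leaving $F$, so $F$ is a wall.

In the oriented model we use the pruning of \cite{Bud,CM}. Let $D_0$ be the set of roots, and let $D_{n+1}$ consist of the children of $D_n$ except the leftmost one. No directed path from $L(F)$ enters $\bigcup_nD_n$. If no $D_n$ is empty, only vertices of this union have dangling diagonals, so $F$ is a wall. By Chebyshev's inequality applied to truncated offspring numbers, there is $\delta>0$ such that, given $D_n$, we have $|D_{n+1}|\ge(1+\delta)|D_n|$ with probability at least $1-C/|D_n|$. For large $w$ this holds for all $n$ with positive probability.
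\end{proof}

\subsection{The number of infinite clusters}

\begin{proof}[Proof of Theorem~\ref{thm:phase}, except (iii)]
Percolation on $T$ alone gives $p_c\le1/m$. Since $\cP$ is open and $\Theta>0$ on it, $p_c\notin\cP$. Therefore $p_c\in\cD$, by Proposition~\ref{prop:union} or because $0\in\cD$. In the unoriented model $\cD$ is thus an interval $[0,p_u)$ with $p_u>p_c$. There are at most $3\cdot2^{n-1}$ ways to take $n$ steps from a triangle without repetition, so $p_u\le1/2$.

Let $p\in\cD$. On survival, some level carries three sealed trees. An infinite open path eventually stays above that level and cannot cross these trees. So it eventually stays in a linear forest that omits one of them, and hence $p\in\cP$. Thus there is no infinite cluster for $p\le p_c$. Since $\cD$ contains a neighbourhood of $p_c$, we also get $\cP=(p_c,1]$.

Let $p\in\cP\cap\cD$. With positive probability, the first two levels of $T_x$ are entirely closed and three consecutive grandchildren of $x$ carry, in this order, a sealed tree, a tree whose root has an infinite cluster, and a sealed tree. By Lemma~\ref{lem:block}, the cluster of the middle grandchild then lies in $T_x$, and no open path started outside $T_x$ meets it. On survival this happens for infinitely many disjoint trees $T_x$. This proves (i) and the first half of (ii).

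Finally let $p\ge p_u$ in the unoriented model. On survival, some level has three vertices $x$ from which an infinite open path starts in $G(T_x)$. Two distinct infinite clusters would be separated by an infinite dual path. That path would eventually stay between two of the three open paths, hence in a linear forest. This contradicts $p\notin\cD$.
\end{proof}

\subsection{A spine argument: proof of Proposition~\ref{prop:union}}\label{sec:spine}

Suppose that $p\notin\cP\cup\cD$. We use a truncated form of the size-biased tree of \cite{LPP}. Take a line of descent $(v_j)_{j\in\mathbb Z}$, the \emph{spine}, with $v_j$ on level $j$. Independently for each $j$, give $v_j$ exactly $k\le k_0$ children with probability $k\mu(k)/m_0$, choose $v_{j+1}$ uniformly among them, and attach copies of $T$ to the others. All levels are bi-infinite, and we obtain a triangulation of the plane whose law is ergodic under the shift of the spine. The vertices of a level other than the spine vertex carry independent copies of $T$.

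We need two standard facts. First, if $\widehat T_n$ is $T_{v_0}$ with $T_{v_n}$ replaced by a copy of $T$, then for $g\ge0$,
\begin{equation}\label{eq:m21}
\EE\sum_{x\in T,\ h(x)=n}g(T,x)\ \ge\ m_0^n\,\EE\, g(\widehat T_n,v_n).
\end{equation}
Second, once the spine is forgotten, $T_{v_0}$ has a density $Z\in L^2$ with respect to the law of $T$. Indeed, on the first $n$ levels the density is $m_0^{-n}$ times the number of vertices of level $n$ whose strict ancestors have at most $k_0$ children, and this martingale is bounded in $L^2$.

\paragraph{Connections along the spine decay exponentially.} Let $\Delta_j$ be the triangle on the left of the edge $v_jv_{j+1}$. Let $e^{-Y_{i,j}}$ be the quenched probability that a dual path joins $\Delta_i$ to $\Delta_j$. By Harris's inequality $Y$ is subadditive. Also $Y_{j-1,j}\le\deg(v_j)\,|\log(1-p)|$, which is integrable because the number of diagonals arriving at $v_j$ has a geometric tail. By Kingman's theorem, $Y_{0,n}/n$ and $Y_{-n,0}/n$ converge almost surely to $\gamma=\inf_n\EE Y_{0,n}/n$.

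Suppose that $\gamma=0$. Take $\varepsilon<\log m_0$ and $n$ with $\EE Y_{0,n}<\varepsilon n$. By dominated convergence there is $D$ such that this inequality persists when the dual path may only cross edges with an endpoint within tree distance $D$ of $\{v_0,\dots,v_n\}$. Concatenate $k$ translates of this event. By Harris's inequality and the ergodic theorem, with probability tending to one as $k\to\infty$, the quenched probability of the concatenation is at least $e^{-\varepsilon nk}$.

Now require also that the two neighbours of $v_{-D-1}$ on its level have infinite trees, and that all edges at $v_j$ be closed for $-D-1\le j\le0$ and $nk<j\le nk+D+2$. This costs a factor that does not depend on $k$. In the forest of $v_{-D-1}$ and its two neighbours, the horizontal edge on the left of $v_{nk+D+2}$ is then counted in $X^*_{n'}$, where $n'=nk+2D+3$. By \eqref{eq:m21} we get $\EE_3X^*_{n'}\ge c\,m_0^{n'}e^{-\varepsilon nk}\to\infty$, which contradicts $p\notin\cD$. Hence $\gamma>0$.

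Call $i$ \emph{good} if $Y_{i,i+l}\ge\gamma l/2$ for all $l\ge l_0$. For large $l_0$ the good indices have positive density. So for large $i$ there is a good index $-i'$ with $i\le i'\le i+o(i)$, and $Y_{-i',-i}=o(i)$ by the ergodic theorem. Therefore
\[
Y_{-i,j}\ge Y_{-i',j}-Y_{-i',-i}\ge\gamma(i+j)/2-o(i)\qquad\text{uniformly in }j\ge0 .
\]
By Harris's inequality, similar bounds hold for the triangles on the right of the spine. The same argument applies to open paths between $v_i$ and $v_j$, using $p\notin\cP$. By the Borel--Cantelli lemma, almost surely:
\begin{enumerate}[(a)]
\item for some $N$, no open path and no dual path joins the part of the spine weakly above $v_N$ to the part weakly below $v_{-N}$;
\item each open cluster contains finitely many spine vertices, and each dual cluster borders finitely many spine edges.
\end{enumerate}

\paragraph{Infinite clusters avoiding the spine.} Consider the vertices joined to $\{v_{-N},\dots,v_N\}$ by open paths in the closed left half-plane. There are infinitely many, since otherwise their outer boundary would be a dual path contradicting (a). By (b), after closing finitely many edges we obtain an infinite open cluster strictly left of the spine. So such a cluster exists with positive probability. Exchanging the roles of open and dual paths, with positive probability there is an infinite dual cluster on the right of the spine.

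\paragraph{These clusters are bounded below.} Fix $r\ge1$. Call a vertex $y$ of level $n$ of $H$ \emph{marked} if the $r$-th vertex on its left is the rightmost level-$n$ vertex of an open cluster that has a rightmost root. Distinct marked vertices give distinct roots. By translation invariance, a tree of $H$ contains on average at most one marked vertex. By \eqref{eq:m21} and the Cauchy--Schwarz inequality, $v_0$ is marked in the forest above level $-n$ with probability at most $(\EE Z^2)^{1/2}m_0^{-n/2}$.

Suppose that, with positive probability, an open cluster left of the spine is unbounded below. By stationarity we may assume that it meets level $0$ and that its rightmost vertex there is the $r$-th on the left of $v_0$. Then $v_0$ is marked for every $n$, a contradiction. For dual clusters on the right, use the leftmost crossed horizontal edge and the leftmost triangle resting on the base.

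\paragraph{Conclusion.} The forest above any fixed level is absolutely continuous with respect to $H$. After changing finitely many edges, we find that in $H$ each of the following has positive probability:
\begin{itemize}
\item there is an infinite open path from the root $0$ that uses only trees of index at most $0$;
\item there is an infinite dual path from the base that uses only trees of index at least some $i$.
\end{itemize}
By ergodicity, there is almost surely such a dual path, together with a translate of such an open path that starts to its right. As $p\notin\cP$, the open path visits infinitely many trees, so it reaches a tree of index less than $i$. Follow it until then, and descend that tree to the base. This curve encloses the start of the dual path, which cannot cross it. This contradiction proves the proposition.\qed

\section{The cluster as a tree of blocks}\label{sec:cells}

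In this section $m<\infty$. Fix $p_1\in\cD$ with $p_1>p_c$. \textbf{From now on ``sealed'' always refers to $p_1$}, and we percolate at $p<p_1$. We first cut the map into cells that do not depend on $p$. We then show that they are narrow, and finally group them into blocks.

\subsection{Cells and a spatial Markov property}

A \emph{cut} of a forest is a pair of distinct consecutive trees that are both sealed. Splitting a forest at all its cuts gives its \emph{cells}. They are linear forests, except that a cyclic forest with no cut is one cyclic cell. The children of the roots of a cell $c$ carry a forest $c'$, which is cyclic if and only if $c$ is. The cells of $c'$ are the \emph{child cells} of $c$. Iterating, we partition every level into cells.

By Lemma~\ref{lem:block}, a $p_1$-open path that starts at a root stays in the graph of the cell of that root. For a cyclic forest, apply the lemma after opening the forest at a cut. By induction on $n$ we obtain:
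\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{along a $p_1$-open path from a root, every edge with an endpoint above level $n$ is an edge of the graph of a single cell of level $n$.}
\end{equation}

The \emph{type} of a cell $F$ records its width, whether it is cyclic, which of its trees are sealed, and which roots are joined to which by $p$-open paths. For each interval $I$ of roots, with linear forest $F_I$, it also records whether $F_I$ is infinite, and whether $G(F_I)$ has a $p_1$-open path from $u$ to $v$, for all $u\in I\cup\{L(F_I)\}$ and $v\in I\cup\{L(F_I),\partial\}$. There are finitely many types of each width, and we only consider those of positive probability. The \emph{first step} of $F$ consists of the offspring numbers of its roots, the labels of their diagonals, and the parent and horizontal labels of their children.

\begin{lemma}\label{lem:markov}
Condition a cell on its type, its first step, and the positions and types of its child cells. Then the child cells are independent, and each is a forest of independent copies of $T$ conditioned on its type. Moreover, these data and the set of reached roots of the cell determine the reached roots of the child cells.
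\end{lemma}

\begin{proof}
Given the first step, the trees of the children are independent copies of $T$. Prescribing the positions and types of the child cells amounts to one condition on each of several disjoint subforests. It therefore suffices to show that the type of the cell $F$ is a function of the other data.

Fix an interval $I$ of roots. The cuts split the children of $I$ into intervals $I_1,\dots,I_r$, each contained in a child cell. Every $I_i$ with $i<r$ ends with an infinite tree. So $L(F_I)$ consists of the first child together with the set $L$ of the forest above $I_1$. Split a $p_1$-open path of $G(F_I)$ at its visits to levels $0$ and $1$. By Lemma~\ref{lem:block}, each portion above level $1$ is a path in the forest above a single $I_i$, and it can end at $\partial$ only if $i=r$. The existence of such portions is recorded in the types of the child cells, and the other edges belong to the first step. This determines the $p_1$-connections, and hence which trees of $F$ are sealed.

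The same splitting determines the $p$-connections among the roots and their children. The last claim follows, since by \eqref{eq:local} a path enters a cell only through its roots.
\end{proof}

So the cells, marked with their types and their reached roots, form a multitype branching process. The root of $\fT$ is a cyclic cell of width one, conditioned on its diagonal being closed.

\subsection{Cells are narrow}

By Lemma~\ref{lem:sealed} there is $\vartheta<1$ such that $\ell$ consecutive independent trees contain no cut with probability at most $C\vartheta^\ell$. Let $f$ be the generating function of $\mu$. Choose $s\in(\vartheta,1)$ with $f(s)<s$, and put $r=\max(\vartheta,f(s))<s$. For a function $g\ge0$ on forests, set
\[
\|g\|=\sup_w s^{-w}\,\EE_w[g;\ \text{no cut}],
\]
where the supremum covers both linear and cyclic forests.

\begin{lemma}\label{lem:area}
With sums running over child cells, $\EE_w[\sum_cg(c);\ \text{no cut}]\le Cw^2r^w\|g\|$. If $\mu$ has finite variance, then also $\EE_w[\sum_{c_1\ne c_2}g(c_1)g(c_2);\ \text{no cut}]\le Cw^4r^w\|g\|^2$.
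\end{lemma}

\begin{proof}
Fix the parents $x$ and $y$ of the first and last roots of $c$, and let $J$ be the interval from $x$ to $y$. There are at most $w^2$ choices. Condition on the offspring numbers in $J$ and choose the interval of children that forms $c$. Its trees are independent copies of $T$, and they are independent of the trees rooted outside $J$. Both families must contain no cut. So this choice contributes at most $C\vartheta^{w-|J|}s^{|c|}\|g\|$.

If $x\ne y$, then $c$ consists of the last $i\ge1$ children of $x$, the first $i'\ge1$ children of $y$, and all children of the vertices in between. Summing $s^{|c|}$ over $i,i'$ and averaging gives at most $Cf(s)^{|J|}$. If $x=y$, the sum has mean at most $m/(1-s)$. In the cyclic case $J$ is an arc. An arc going once around from $x$ to $x$ is treated like the case $x\ne y$, and the uncut circle contributes $f(s)^w\|g\|$. This proves the first bound.

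For two cells, the intervals $J_1$ and $J_2$ share at most their endpoints, and the two forests are independent. The same computation applies, with at most $w^4$ choices. The only new case is that of one parent carrying both cells, and it contributes the square of an offspring number.
\end{proof}

Choose $K\ge1$ with $Cw^4(r/s)^w\le1/16$ for all $w>K$, and call a cell \emph{narrow} if its width is at most $K$. The \emph{piece} of a cell $F$ consists of $F$ and of all its descendant cells $c$ with no narrow cell strictly between $F$ and $c$. Let $S(F)=\sum_c2^{h(c)}|c|$, where $c$ runs over the piece and levels are counted from $F$.

\begin{lemma}\label{lem:piece}
Given any type, $S$ has finite mean. If $\mu$ has finite variance, $S$ has a finite second moment.
\end{lemma}

\begin{proof}
Put $g(c)=|c|$ for narrow cells and $g(c)=S(c)$ otherwise, so that $S(F)=|F|+2\sum_cg(c)$. The width and its square have finite norm because $\vartheta<s$. Lemma~\ref{lem:area} gives
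\[
\|g\|\le C+\tfrac18\|g\|,\qquad \|g^2\|\le C+\tfrac12\big(\|g^2\|+\|g\|^2\big).
\]
Applying these inequalities inductively to pieces truncated at finite depth shows that the norms are finite. One more use of Lemma~\ref{lem:area} concludes.
\end{proof}

\paragraph{The critical point is positive.} Call a cell \emph{active} if a $p$-open edge goes up from one of its roots. Pieces are finite, so an infinite cluster produces an infinite line of active cells containing infinitely many narrow ones. Use the types at parameter $0$. The narrow cells whose narrow ancestors are all active form a branching process with finitely many types. Its mean matrix has entries at most $\EE[S;\ \text{active}\mid\text{type}]$, which tend to $0$ with $p$. Hence $p_c>0$.

\subsection{Knots and blocks}

A vertex $y$ is a \emph{knot} if, for some cell $c$, it is the middle one of three distinct consecutive roots of $c'$ whose trees are all sealed. Then $T_y$ is a cell by itself. The \emph{generation} of a knot is the number of knots among its ancestors, itself included. The \emph{block} of the roots is the part of their cluster formed by the vertices with no knot as a strict ancestor. Let $B$ be the number of its vertices above level $0$, and $N\le B$ the number of its knots.

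Let $\PP_*$ be the law of $G(T)$ given that $T$ is sealed. All sealed trees have the same type. So, by Lemma~\ref{lem:markov}, given the block, the trees of its knots are independent with law $\PP_*$. By \eqref{eq:local}, the part of the cluster in $T_y$ is the cluster of $y$ in $G(T_y)$, and it is attached to the rest only at $y$. Under $\PP_*$, the cluster is therefore a Galton--Watson tree of independent blocks glued at knots. Its mean offspring number is
\[
M(p)=\EE_*N,
\]
and $M(p_c)\le1$ because $p_c\notin\cP$. Nothing so far prevents the blocks from being large. The next result does.

\begin{proposition}\label{prop:gap}
There are $p_2\in(p_c,p_1)$ and $\lambda>0$ such that, at $p=p_2$, the block of the root satisfies
\[
\EE\sum_{x\in\text{\rm block}}e^{\lambda h(x)}<\infty,\qquad\text{and}\qquad\EE B^2<\infty\ \text{ if $\mu$ has finite variance.}
\]
This holds in $\fT$, in $G(T)$ and under $\PP_*$. Moreover $M(p_c)=1$.
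\end{proposition}

The proof uses two constructions. The first places an arbitrary forest inside a sealed tree.

\begin{lemma}\label{lem:frame}
Fix $w$ and $p\in(0,p_1)$. There are an integer $j$ and an event of positive probability on which $T$ is sealed and contains, on level $j$, a forest $F$ whose conditional law is $\PP_w$. On this event, every knot of $F$ of generation $i$ reached from the roots of $F$ is a reached knot of $T$ of generation at most $i+j+1$.
\end{lemma}

\begin{proof}
Take $j$ with $d^{j-1}\ge w+2$ and make the first $j$ levels $d$-ary. On level $j$, among the descendants of the last child of the root, place consecutively a sealed tree, the forest $F$, and a sealed tree. Let the ancestral lines of the roots of $F$ be $p$-open, and let all other edges up to level $j$ be $p_1$-closed. By Lemma~\ref{lem:block}, $T$ is sealed whatever $F$ is.

If two consecutive vertices below level $j$ are both ancestors of roots of $F$, then the right one has an open edge to its first child, so it is not sealed. Hence the cells of $F$ are the traces of those of $T$, and knots of $F$ are knots of $T$. An ancestral line has at most $j$ knots up to level $j$. Above that level it has at most one knot of $T$ that is not a knot of $F$, since above a knot $y$ of $T$ the knots depend only on $T_y$.
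\end{proof}

The second construction is a pattern. Say that $T_x\in\Pi$ if $x$ and each of its children have $d$ children, all upward edges from these vertices are $p$-open, and the first three grandchildren of $x$ carry sealed trees. This has positive probability. In that case $x$ and its children are not sealed, so the second grandchild $\hat x$ is a knot, and it is reached whenever $x$ is.

\begin{lemma}\label{lem:mean}
At $p=p_c$, in a linear forest of law $\PP_w$, the expected number of reached cells with no knot as a strict ancestor is finite.
\end{lemma}

\begin{proof}
Call $x$ \emph{exposed} if it is reached by an open path that uses no strict descendant of $x$ and no edge passing over $T_x$. Such a path survives any replacement of $T_x$. By \eqref{eq:local}, the first vertex at which a path from the roots meets a given cell is an exposed root of that cell. So it suffices to bound $\sum_x\PP_w(E_x)$, where $E_x$ is the event that $x$ is exposed and has no knot as a strict ancestor.

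On $E_x$, replace $T_x$ by an independent tree conditioned to be in $\Pi$. We claim that $x$ now has at most one knot as a strict ancestor. Suppose it has two, $y_1$ below $y_2$. The neighbours $y_2^\pm$ of $y_2$ belong to $T_{y_1}$ and are sealed both before and after the replacement.

Let $z$ be an ancestor of $y_1$, possibly $y_1$ itself. Consider a $p_1$-open path in $G(T_z)$ that starts at $z$ or in $L(T_z)$, and look at its portions above the level of $y_2$. By Lemma~\ref{lem:block}, those that do not start at $y_2$ avoid $T_{y_2}$. Those that start at $y_2$ cannot reach $L(T_z)$, nor $\partial$, nor any other vertex of that level. Also $T_z$ is infinite because $T_{y_2^-}$ is. So whether $T_z$ is sealed does not depend on $T_{y_2}$. The other trees rooted up to the level of $y_1$ are unchanged. Hence $y_1$ was already a knot before the replacement, which contradicts $E_x$.

It follows that
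\[
\PP(\Pi)\,\PP_w(E_x)\le\PP_w(T_x\in\Pi\text{ and }\hat x\text{ is a reached knot of generation at most }2).
\]
Sum over $x$. By Lemma~\ref{lem:frame} the total is at most $C\sum_{i\le j+3}M(p_c)^i<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Call \emph{individuals} the initial cell and the reached narrow cells that are not knots and do not descend from a knot. Marked with their types and reached roots, they form a branching process with finitely many states. Let $Q_p$ be its mean matrix.

The set of states does not depend on $p\in(0,p_1)$. Indeed, given the $p_1$-configuration, any feasible pattern of $p$-connections between the roots can be forced by prescribing the edges up to a high level and closing those that leave it.

We show that $Q_{p_c}$ has spectral radius less than one. Linear states produce only linear states, and from each of them the expected total progeny is finite by Lemma~\ref{lem:mean}. Cyclic individuals form a single line of descent. This line is almost surely finite, because the forest either dies out or eventually has a cut. So both diagonal blocks of the block triangular matrix $Q_{p_c}$ have spectral radius less than one.

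At $p_c$ the clusters of the roots of any cell are almost surely finite, by the proof of Theorem~\ref{thm:phase}, and no label equals $p_c$. Hence the types and reached roots in a piece are almost surely constant for $p$ close to $p_c$. The number of offspring is bounded by $S$, which does not depend on $p$. By dominated convergence, $Q_p$ is continuous at $p_c$. So $Q_{p_2}$ has spectral radius less than one for some $p_2>p_c$. By Lemma~\ref{lem:piece}, this remains true if each offspring $c$ is given the weight $e^{\lambda h(c)}$, for small $\lambda\in(0,\log2)$.

Every vertex of the block is a root of a cell in the piece of an individual. Thus
\[
\sum_{x\in\text{block}}e^{\lambda h(x)}\le\sum_{\text{individuals }c}e^{\lambda h(c)}S(c),
\]
and the right side has finite mean. With finite variance, $\sum_cS(c)$ is the total weight of a subcritical finite-type branching process whose weights and offspring numbers are square integrable. It therefore has a finite second moment.

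Finally, $M$ is continuous at $p_c$ by dominated convergence. If $M(p_c)<1$, then $\cC$ would be almost surely finite slightly above $p_c$, which is false.
\end{proof}

\paragraph{Comparison of the two critical points.} Take the knots of the unoriented model. Let $\vec M(p)\le M(p)$ be the mean number, under $\PP_*$, of first-generation knots reached by oriented paths. Apply Lemma~\ref{lem:frame} at $p_c$ with $w=1$. With positive probability, the only open edge at the root of $F$ leads to its first child, this child has no open upward edge but an open edge to the second child, and the tree of the second child is in $\Pi$. Some knot is then reached, but not by an oriented path. So $\vec M(p_c)^i<M(p_c)^i=1$ for some $i$. By dominated convergence $\vec M<1$ slightly above the unoriented $p_c$, and oriented clusters are finite there. This completes the proof of Theorem~\ref{thm:phase}.\qed

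\section{Critical behaviour}\label{sec:crit}

We assume that $\mu$ has finite variance, except in the last paragraph of the section. We first study the cluster under $\PP_*$. We then show that the map far from the root has little influence on quenched probabilities, and transfer the results to $\fT$.

\subsection{The cluster of a sealed tree}

Given the configurations at $p_1$ and $p_2$, the block at $p<p_2$ is obtained by keeping each edge of the finite block at $p_2$ with probability $p/p_2$. The open edges that are pivotal for reaching a given knot lie on one self-avoiding path, so there are at most $B$ of them. Since $N\le B$ and $\EE_*B^2<\infty$ at $p_2$, Russo's formula and dominated convergence show that $M$ is $C^1$ on $(0,p_2)$. The same holds for the mean number of knots in the block of the root of $\fT$. Under $\PP_*$ the only open edge at the root is always pivotal, so $M'(p)\ge M(p)/p$, and $M'(p_c)>0$.

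Let $\sigma^2$ be the variance of $N$ under $\PP_*$ at $p_c$. It is finite, and it is positive because $N$ can vanish. The function $\Theta_*(p)=\PP_*(|\cC|=\infty)$ solves $\Theta_*=\EE_*[1-(1-\Theta_*)^N]$ and tends to $0$ as $p\downarrow p_c$. Expanding to second order and using dominated convergence gives
\begin{equation}\label{eq:theta}
\Theta_*(p)\sim\frac{2M'(p_c)}{\sigma^2}\,(p-p_c)\qquad\text{as }p\downarrow p_c .
\end{equation}

\begin{proposition}\label{prop:star}
There are $A_*,\kappa>0$ such that, at $p_c$, we have $q_n:=\PP_*(|\cC|\ge n)\sim A_*n^{-1/2}$, and $n^{-1/2}\cdot\cC$ conditioned on $|\cC|\ge n$ converges in distribution to $\kappa\cdot\cT_{\ge1}$ under $\PP_*$.
\end{proposition}

\begin{proof}
Let $\tau$ be the tree of blocks, a critical Galton--Watson tree with offspring variance $\sigma^2$. We use three classical facts \cite{Ald,LG}. We have $\PP(|\tau|\ge n)\sim(2/\pi\sigma^2n)^{1/2}$. The height of $\tau$ exceeds $n$ with probability $O(1/n)$. Given $|\tau|\ge n$, the space $n^{-1/2}\cdot\tau$ converges in distribution to $(2/\sigma)\cdot\cT_{\ge1}$.

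Put $b=\EE_*B$. Listed in depth-first order, the blocks are the first $|\tau|$ terms of an i.i.d.\ sequence, and $|\cC|=1+\sum_{i\le|\tau|}B_i$. Apply Chebyshev's inequality to the first $\lfloor(1\pm\varepsilon)n/b\rfloor$ terms and let $\varepsilon\to0$. The events $\{|\cC|\ge n\}$ and $\{|\tau|\ge n/b\}$ then differ by an event of probability $o(n^{-1/2})$. This gives the tail estimate.

Let $D_1,\dots,D_N\le B$ be the distances from the root of a block to its knots, and put $\alpha=\EE_*\sum_iD_i\in[1,\infty)$. For $v\in\tau$, let $|v|$ be its generation and $\ell(v)$ the distance in $\cC$ from the root to the root of the block $v$. Knots are cut vertices, so the Gromov--Hausdorff distance between $\cC$ and $\alpha\cdot\tau$ is at most a constant times $\max_v(|\ell(v)-\alpha|v||+B_v)$. It thus suffices to show, for each $\delta>0$, that
\begin{equation}\label{eq:lln}
\PP\Big(\max_{v\in\tau}\big(\big|\ell(v)-\alpha|v|\big|+B_v\big)>\delta\sqrt n\Big)=o(n^{-1/2}).
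\end{equation}
The proposition then holds with $\kappa=2\alpha/(\sigma\sqrt b)$.

\emph{Large blocks.} Fix $J$. Put $X=B\one_{B>J}$ and $\eta=\EE_*[NX]$, which tends to $0$ as $J\to\infty$. Let $U$ be the maximal sum of $X$ along an ancestral line of $\tau$, let $u(t)=\PP(U>t)$, and let $c=\PP_*(N\ge2)>0$. We claim that
\begin{equation}\label{eq:U}
\limsup_{t\to\infty}\,t\,u(t)\le2\eta/c .
\end{equation}
Take $\varepsilon>2\eta/c$. For $0\le x\le y\le1$ we have $1-(1-y)^N\le Ny-x^2\one_{N\ge2}$. Use this with $x=\varepsilon/t$ and $y=\varepsilon/(t-X)$. Since $\PP_*(X>t/2)=o(t^{-2})$, there is $t_0\ge2\varepsilon$ such that for $t\ge t_0$,
\[
\PP_*(X>t/2)+\EE_*\Big[1-\Big(1-\frac{\varepsilon}{t-X}\Big)^N;\ X\le t/2\Big]\le\frac\varepsilon t+\frac{2\varepsilon\eta-c\varepsilon^2+o(1)}{t^2}\le\frac\varepsilon t .
\]
Choose $t_1$ with $u(t_1)\le\varepsilon/t_0$. Then $u(t_1+t)\le\varepsilon/t$ for $0<t\le t_0$. For $t>t_0$ the same bound follows from the display, by decomposing at the root and using induction on the height at which $\tau$ is truncated. This proves \eqref{eq:U}.

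\emph{Small blocks.} Define $\ell_J$ and $\alpha_J$ as $\ell$ and $\alpha$, with $D_i\one_{B\le J}$ in place of $D_i$. By the many-to-one formula and Hoeffding's inequality, the expected number of $v$ with $|v|\le R\sqrt n$ and $|\ell_J(v)-\alpha_J|v||>\delta\sqrt n/4$ is $O(e^{-c'\sqrt n})$ for some $c'>0$.

Now $|\ell-\ell_J|\le U$ and $B_v\le J+U$, while $\alpha_J\to\alpha$. Once $|\alpha-\alpha_J|R<\delta/4$, the upper limit of $\sqrt n$ times the probability in \eqref{eq:lln} is thus at most $C/R+C\eta/\delta$. Let $J\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Two clusters in the same map}

Let $\cF_k$ be generated by the unlabelled tree $T$ up to level $k$.

\begin{lemma}\label{lem:dec}
Let $\Phi$ be a function of the rooted graph $\cC$ with $|\Phi|\le1$. For large $k$ and $p\in[p_c,p_c+1/k]$,
\[
\EE\Big[\big(\EE^T_p\Phi-\EE_p[\Phi\mid\cF_k]\big)^2\Big]\le Ce^{-c\sqrt k},
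\]
where $c,C>0$ do not depend on $\Phi$ or $p$.
\end{lemma}

\begin{proof}
Attach offspring numbers and labels to the vertices of the Ulam--Harris tree. Explore $\cC$ one vertex at a time, querying offspring numbers only when needed. To process a vertex $x$, we query its own offspring number. We find its left neighbour and its incoming diagonals by searching to the left in depth-first order. We search to the right for the targets of its horizontal edge and its diagonal only when these edges are open. The searches query only levels at most $h(x)$. If $x$ is a strict descendant of a knot $y$, they stay in $T_y$, because $x\notin L(T_y)$ and $x$ has no open dangling edge in $G(T_y)$.

Let $\cC'$ be the cluster for the same tree and independent labels. Let $\cC''$ be the cluster for these new labels after resampling every offspring number of level at least $k$ that was queried for $\cC$. Given $\cF_k$, the clusters $\cC$ and $\cC''$ are independent with the same law. So the quantity to be bounded equals $\EE[\Phi(\cC)(\Phi(\cC')-\Phi(\cC''))]$. This is at most twice the probability that the explorations of $\cC$ and $\cC'$ query a common vertex of level at least $k$.

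Put $j=\lfloor\sqrt k\rfloor$. Since $M(p)^k$ is bounded, each of the first $k$ generations has a bounded expected number of blocks. By Proposition~\ref{prop:gap}, outside an event of probability $Cje^{-\lambda(k-1)/j}$, the first $j$ generations of blocks of both clusters stay below level $k-1$. Then every queried vertex of level at least $k$ descends from a reached knot of generation $j$. So a common query forces a reached knot of generation $j$ of one configuration, say the second, to be an ancestor of a reached knot $y$ of generation $j$ of the first, or equal to it.

Condition on $T$, on the first labels, and on the second configuration at $p_1$. At most one ancestor of $y$ is a knot of generation $j$ for the second configuration. To reach it, the single $p_1$-open upward edge of each of $j-1$ earlier knots must be $p$-open. This has probability at most $(p_2/p_1)^{j-1}$. Summing over $y$ gives $C(p_2/p_1)^j$, and the lemma follows.
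\end{proof}

\subsection{Proof of Theorems~\ref{thm:exp} and~\ref{thm:crt}}

Consider the knots of level at least $k$ that have no other such knot as an ancestor. Let $N_k$ be the number of those that are reached, and let $\cC_1,\dots,\cC_{N_k}$ be the clusters above them. Let $B_k\ge N_k$ count the vertices of $\cC$ that are not strict descendants of these knots. Let $\cH_k\supset\cF_k$ be generated by the branching process of cells, with their first steps, stopped at these knots. Given $\cH_k$, the $\cC_i$ are independent with law $\PP_*$.

The vertices counted by $B_k$ lie in the first $k+1$ generations of blocks. So for large $k$ and $p\in[p_c,p_c+1/k]$,
\begin{equation}\label{eq:mom}
\EE B_k^2\le Ck^3 .
\end{equation}
Passing from $k$ to $k+1$ replaces each knot of level $k$ by the knots of its block. Hence $N_k$ is an $\cH_k$-martingale at $p_c$, and $\EE N_k(p)\le M(p)^k\,\EE N_0(p)$ for $p\ge p_c$. As $N_k$ increases with $p$, in the same range of $p$ we get
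\begin{equation}\label{eq:lip}
\EE|N_k(p)-N_k(p_c)|\le Ck(p-p_c).
\end{equation}
The process $W_k=\EE[N_k(p_c)\mid\cF_k]$ is a nonnegative martingale. Its mean is positive, since a reached vertex may carry the pattern $\Pi$. Let $W_\infty$ be its almost sure limit.

\paragraph{The off-critical percolation probability.} Given $\cH_k$, the cluster is infinite with probability $1-(1-\Theta_*)^{N_k}$, which is within $\Theta_*^2N_k^2$ of $\Theta_*N_k$. Take $p=p_c+1/n$ and a large $k\le n$. By \eqref{eq:theta}, \eqref{eq:mom}, \eqref{eq:lip} and Lemma~\ref{lem:dec},
\begin{equation}\label{eq:L1}
\EE\Big|\frac{\Theta_T(p)}{\Theta_*(p)}-W_k\Big|\le C\Big(\frac{k^3}n+ne^{-c\sqrt k}\Big).
\end{equation}
With $n=2^j$ and $k\in\{j^3,(j+1)^3\}$, the right side is summable in $j$. So $W_{j^3}$ is Cauchy in $L^1$. Hence $W_k\to W_\infty$ in $L^1$, and $\EE W_\infty>0$.

The bound is also summable along $n=\lfloor(1+\varepsilon)^j\rfloor$ and $k=j^3$, for any $\varepsilon>0$. By monotonicity in $p$ and \eqref{eq:theta}, it follows that $\Theta_T(p)/\Theta_*(p)\to W_\infty$ almost surely and in $L^1$ as $p\downarrow p_c$.

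The same proof applies to $G(T)$ and gives a limit $W'(T)$ with positive mean. Opening the ancestral line of a vertex $x$ shows that $W_\infty\ge p_c^{h(x)}W'(T_x)$. On survival there are arbitrarily many independent trees $T_x$, so $W_\infty>0$ almost surely on that event. Let $W$ be $W_\infty$ divided by its mean given survival. This proves Theorem~\ref{thm:exp}(ii).

\paragraph{The volume and the scaling limit of a critical cluster.} Take $p=p_c$. Let $\psi$ be a $1$-Lipschitz function for the Gromov--Hausdorff distance with $|\psi|\le1$, and put $\Phi_n(\cC)=\psi(n^{-1/2}\cdot\cC)\one_{n\le|\cC|<\infty}$. For $2^j\le n<2^{j+1}$, put $\ell=2^j$ and $k=j^3$.

Let $E_j$ be the event that $B_k>\ell^{0.3}$, or that two distinct clusters $\cC_i$ have at least $\ell^{0.7}/2$ and $\ell^{0.4}$ vertices respectively. Set $R_j=\one_{E_j}\,(1+\#\{i:|\cC_i|\ge\ell\})$. By \eqref{eq:mom} and the bound $q_n\le Cn^{-1/2}$, we have $\EE R_j\le Ck^3\ell^{-0.55}$.

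Outside $E_j$, if $|\cC|\ge n$ then exactly one $\cC_i$ has at least $\ell^{0.4}$ vertices. It contains all but $2\ell^{0.7}$ vertices of $\cC$, and it is within Gromov--Hausdorff distance $2\ell^{0.4}$ of $\cC$. Therefore
\[
\Big|\Phi_n(\cC)-\sum_i\Phi_n(\cC_i)\Big|\le R_j+\sum_i\Big(2n^{-0.1}\one_{|\cC_i|\ge n}+\one_{n-2n^{0.7}\le|\cC_i|<n}\Big).
\]
Condition on $\cH_k$ and then on $\cF_k$. By Proposition~\ref{prop:star},
\[
\big|\EE[\Phi_n(\cC)\mid\cF_k]-W_k\,\EE_*\Phi_n(\cC)\big|\le\EE[R_j\mid\cF_k]+W_k\,o(n^{-1/2}),
\]
where the last factor is deterministic. Now $\sum_j2^{j/2}\EE R_j<\infty$. Also, Lemma~\ref{lem:dec} gives
\[
\sum_nn\,\EE\big[(\EE^T_{p_c}\Phi_n-\EE[\Phi_n\mid\cF_k])^2\big]<\infty .
\]
Using Proposition~\ref{prop:star} once more, we conclude that
\[
\sqrt n\;\EE^T_{p_c}\Phi_n(\cC)\longrightarrow A_*W_\infty\,\EE\,\psi(\kappa\cdot\cT_{\ge1})\qquad\text{almost surely and in }L^1 .
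\]
The choice $\psi=1$ gives Theorem~\ref{thm:exp}(i). Dividing by this case, and letting $\psi$ run through a countable convergence-determining family, gives the quenched part of Theorem~\ref{thm:crt}. The convergence in $L^1$ gives its annealed part.

\paragraph{The mean volume.} For $p<p_c$, let $B$ and $N$ refer under $\EE_p$ to the block of the root of $\fT$. Then
\[
\EE_p|\cC|=1+\EE_pB+\frac{\EE_pN\cdot\EE_*B}{1-M(p)} .
\]
The three expectations on the right have finite positive limits as $p\uparrow p_c$, and $M'(p_c)>0$. Finite trees contribute at most $\EE[|T|;|T|<\infty]<\infty$. This proves Theorem~\ref{thm:exp}(iii).

\paragraph{Infinite variance.} Suppose now that $\mu$ has finite mean and infinite variance, and take $p=p_c$. Apply Lemma~\ref{lem:frame} with $w=1$. Each child of the root of $F$ is joined to it by an open edge and carries the pattern $\Pi$, independently of the others and with a fixed positive probability. So under $\PP_*$ the number of reached knots in some fixed number of generations has an infinite second moment. Hence $N$ has infinite variance.

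Let $\varphi$ be the generating function of $N$, and put $u=1-\EE z^{|\tau|}$. Then $\varphi(1-u)-(1-u)\le1-z$, while the left side divided by $u^2$ tends to infinity as $u\to0$. Thus $u=o(\sqrt{1-z})$, and so $\PP(|\tau|\ge n)=o(n^{-1/2})$. By Wald's identity,
\[
\EE_*[|\cC|\wedge n]\le1+\EE_*B\cdot\EE[|\tau|\wedge n]+n\,\PP(|\tau|>n)=o(\sqrt n).
\]
The block of the root of $\fT$ has finite mean, so $\EE_{p_c}[|\cC|\wedge n]=o(\sqrt n)$ as well. Markov's inequality completes the proof of Theorem~\ref{thm:exp}.\qed

\section{Open problems and future research}\label{sec:open}

\paragraph{Heavy tails.} The block decomposition only needs a finite mean. If $\mu$ is in the domain of attraction of a stable law of index in $(1,2)$, we expect a stable tree in place of $\cT_{\ge1}$. A proof would require the exact tail of $N$.

\paragraph{The values of the thresholds.} Our characterisation $M(p_c)=1$ is not explicit. Is there a formula like that of \cite{CM} for other offspring laws, or for the unoriented model with geometric offspring?

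\paragraph{Behaviour at the uniqueness threshold.} Exchanging open and dual paths in Section~\ref{sec:cells} should give analogues of Theorems~\ref{thm:exp} and~\ref{thm:crt} for dual clusters at $p_u$. We have not carried this out.

\end{document}
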